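\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\CP}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\numberwithin{equation}{section}

\title{Immunity, Slow Environments and Sharpness for the\\
Contact Process in a Dynamic Random Environment}
\author{Claude}
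\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process on $\zz^d$ with birth rate $\beta$ in an environment whose
sites are blocked at rate $\alpha$ and unblocked at rate $\alpha\delta$. We identify the
set of $(\alpha,\delta)$ for which the critical birth rate $\beta_c$ is finite, and we find
the order of $\beta_c$ as $\alpha\to0$. There are thresholds
$\delta_1\le\delta_2\le\cdots$, which lie strictly below the percolation threshold of the
environment and converge to it, such that $\beta_c$ is of order $\alpha^{-1/k}$ when
$\delta_k<\delta<\delta_{k+1}$. It follows that survival is not monotone in $\alpha$, in any
dimension. We also prove that extinction is exponentially fast in the whole subcritical
phase and that $\beta_c$ is continuous.
\end{abstract}

\section{Introduction}\label{sec:intr}

Let $\eta_t\in\{-1,0,1\}^{\zz^d}$ be the particle system introduced by \citet{remenik}. A
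site is blocked ($-1$), vacant ($0$) or occupied ($1$), and it changes its state as follows:
\begin{center}
\begin{tabular}{ccclc}
$0$ & $\longrightarrow$ & $1$ & \quad at rate & $\beta f_1$\\
$1$ & $\longrightarrow$ & $0$ & \quad at rate & $1$\\
$0,1$ & $\longrightarrow$ & $-1$ & \quad at rate & $\alpha$\\
$-1$ & $\longrightarrow$ & $0$ & \quad at rate & $\alpha\delta$
\end{tabular}
\end{center}
Here $\alpha,\beta,\delta>0$, and $f_1$ is the proportion of the $2d$ nearest neighbors that
are in state $1$. Thus the unblocked sites form a dynamical site percolation with
equilibrium density $\delta/(1+\delta)$, whose speed is set by $\alpha$, and the $1$'s form a
contact process confined to these sites. We write $A_t$ for the set of $1$'s and $\tau$ for
the first time at which it is empty.

The process is attractive, so it has a lower invariant measure $\unu$, which has no $1$'s,
and an upper invariant measure $\onu$. It \emph{survives} if $\onu\neq\unu$ and \emph{dies
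out} otherwise. The two behaviors are separated by a critical birth rate
$\beta_c(\alpha,\delta)\in(0,\infty]$, which is nonincreasing in $\delta$. \citet{remenik}
proved the complete convergence theorem and gave a partial description of $\beta_c$
(Theorem 1 of the corrected arXiv version). If $\beta_c^{\rm cp}$ is the critical value of
the ordinary contact process, then
\begin{equation}\label{eq:trivial}
\beta_c(\alpha,\delta)\ge(1+\alpha)\beta_c^{\rm cp},
\end{equation}
with equality in the limit $\delta\to\infty$. Moreover, there is a $\delta_p>0$ such that
$\beta_c(\alpha,\delta)=\infty$ for all $\alpha$ when $\delta<\delta_p$. He also reported
simulations suggesting that extinction at some $\alpha$ implies extinction at every larger
$\alpha$.

Later work has dealt mostly with related models. Block constructions and their consequences
in other evolving environments can be found in \citet{SW}, \citet{SS} and \citet{RS}. The
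phase diagram is best understood for the model of \citet{LR}, in which edges rather than
sites open and close. There the critical rate diverges as the environment slows down if the
density of open edges is below the percolation threshold, and it stays bounded if the
density is above it \citep{LR,HUVV}. Recently \citet{DM} showed that it is finite at all
speeds for some densities below the threshold. See \citet{gracar} for a related phenomenon
among moving particles. As far as we know, the rate of divergence has not been determined
for either the edge or the site model.

Our first result determines this rate for $\eta_t$, in terms of thresholds that involve only
the environment. A \emph{cluster} at time $t$ is a connected component of the unblocked
sites. For $k\ge0$, consider space-time paths in the stationary environment that move
forward in time, may jump between neighbors at any moment, and stay inside clusters with
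more than $k$ sites. Let $\delta_k$ be the infimum of the $\delta$ for which, with positive
probability, such paths reach an unbounded set from the origin. Since $\alpha$ only changes
the time scale of the environment, $\delta_k$ depends only on $k$ and $d$. Let $p_c$ be the
critical density of site percolation on $\zz^d$ and put $\delta_\infty=p_c/(1-p_c)$, which
is infinite if $d=1$.

\begin{teo}\label{thm:phase}
For every $d\ge1$ we have $0<\delta_0\le\delta_1\le\cdots$, $\delta_k<\delta_\infty$ for all
$k$, and $\delta_k\to\delta_\infty$. Moreover:
\begin{enumerate}
\item There is a continuous nonincreasing function $\delta_*$ on $(0,\infty)$, with limits
$\delta_1$ at $0$ and $\delta_0$ at $\infty$, such that $\beta_c(\alpha,\delta)<\infty$ if
and only if $\delta>\delta_*(\alpha)$. In particular, the process dies out for all $\alpha$
and $\beta$ if and only if $\delta\le\delta_0$.
\item If $k\ge1$ and $\delta_k<\delta<\delta_{k+1}$, then
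\[0<\liminf_{\alpha\to0}\alpha^{1/k}\beta_c(\alpha,\delta)
\le\limsup_{\alpha\to0}\alpha^{1/k}\beta_c(\alpha,\delta)<\infty.\]
The limit exists for all but countably many such $\delta$.
\item If $\delta>\delta_\infty$, then $\beta_c(\alpha,\delta)\le C(1+\alpha)$ for all
$\alpha$, where $C=C(d,\delta)<\infty$.
\end{enumerate}
\end{teo}

Part (a) identifies the best constant $\delta_p$, and part (c) is the site version of a known
fact for edges. The main statement is (b). It says that for every
$\delta\in(\delta_1,\delta_\infty)$ outside a discrete set, $\beta_c$ diverges with an
exponent that is the reciprocal of an integer, and that this exponent jumps infinitely often
as $\delta\uparrow\delta_\infty$.

The reason is that for large $\beta$ a cluster with $j$ sites holds particles for a time of
order $\beta^{j-1}$, while the cluster itself lasts for a time of order $1/\alpha$. If $\beta$
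is of order $\alpha^{-1/k}$, then on the time scale of the environment the clusters with at
most $k$ sites are emptied at once, those with $k+1$ sites are emptied at a finite rate, and
larger ones are never emptied. We call the resulting systems \emph{cluster processes}. The
function $\delta_*$ and the limit in (b) are expressed through their critical densities in
\eqref{eq:immune} and \eqref{eq:constant}.

Theorem \ref{thm:phase} shows that the monotonicity suggested by the simulations fails.

\begin{cor}\label{cor:nonmon}
Let $d\ge1$ and $\delta_0<\delta<\delta_\infty$. For every large enough $\beta$ there are
$\alpha_1<\alpha_2<\alpha_3$ such that the process dies out at $\alpha_1$, survives at
$\alpha_2$ and dies out at $\alpha_3$.
\end{cor}

\begin{rem}
The theorem implies that $\delta_k<\delta_{k+1}$ for infinitely many $k$. We expect this for
every $k$, but we have not proved it. When $\delta$ equals one of the thresholds, our only
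bounds on the order of $\beta_c$ are those that follow from (b) by monotonicity.
\end{rem}

Our second result gives an exponential rate in the complete convergence theorem throughout
the subcritical phase.

\begin{teo}\label{thm:sharp}\mbox{}
\begin{enumerate}
\item If $\beta<\beta_c(\alpha,\delta)\le\infty$, there are $C,c>0$ such that for every
initial configuration, every $x$ and every $t$,
\[\pp(x\in A_t)\le Ce^{-ct}\qquad\text{and}\qquad\pp(\tau>t)\le C\,\#A_0\,e^{-ct}.\]
In particular, the finite-dimensional distributions of $\eta_t$ converge exponentially fast
to those of $\unu$.
\item If $\beta_c=\beta_c(\alpha,\delta)<\infty$, there is a $c>0$ such that
$\onu(\eta(0)=1)\ge c(\beta-\beta_c)$ for $\beta\in[\beta_c,\beta_c+1]$.
\item The function $\beta_c\colon(0,\infty)^2\to(0,\infty]$ is continuous.
\end{enumerate}
\end{teo}

For the ordinary contact process, exponential decay is due to \citet{BG91}. Sharpness results
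have recently been obtained for monotone systems with an absorbing state \citep{BDM} and for
additive systems \citep{CS}. The three-state process $\eta_t$ has no absorbing state and is
not additive. We use the decision tree method of \citet{DRTa,DRTb}. The additional work
consists in controlling the memory of the environment and in comparing its influence with
that of the births.

Both theorems rest on criteria for survival and for extinction that can be checked in a
finite box. Section \ref{sec:prelim} constructs $\eta_t$ and the cluster processes. Section
\ref{sec:block} introduces the two criteria and shows that the survival criterion is
necessary. Section \ref{sec:decay} shows that the extinction criterion holds in the whole
subcritical phase, and proves Theorem \ref{thm:sharp}. Section \ref{sec:cluster} studies the
cluster processes and the convergence to them, and Section \ref{sec:phase} proves Theorem
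\ref{thm:phase}.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the supremum norm and $Q(n)=\{x\in\zz^d:|x|\le n\}$. Distances and
diameters in space-time are also taken in the supremum norm. The constants
$C,c\in(0,\infty)$ may change from line to line.

\subsection{Graphical representation and cluster processes}

From now on we measure time so that each site of the environment is refreshed at rate one.
The parameters become
\begin{equation}\label{eq:param}
p=\frac{\delta}{1+\delta},\qquad r=\frac1{\alpha(1+\delta)},\qquad
\lambda=\frac{\beta r}{2d}.
\end{equation}
Each line $\{x\}\times\rr$ carries independent Poisson processes of \emph{openings}, with
rate $p$, and \emph{closings}, with rate $1-p$. Both are called \emph{updates}. The site $x$
is \emph{open} (unblocked) at time $t$ if its last update in $(-\infty,t]$ is an opening, and
\emph{closed} otherwise. This is the stationary environment, and we use it unless the states
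at time $0$ are prescribed. We consider two kinds of \emph{models}, each built from further
independent Poisson marks.

\emph{The contact process} $\CP(\lambda,r)$ has arrows at rate $\lambda$ from each site to
each of its neighbors, and death marks at rate $r$ at each site. A point $(x,t)$ is
\emph{usable} if it is open and carries no death mark.

\emph{The cluster process} $\M(k,a)$ is defined for integers $k\ge1$ and $a\in[0,\infty)$.
For a connected set $S\subset\zz^d$ with $j$ sites let
\begin{equation}\label{eq:w}
w(S)=\sum_{(x_1,\dots,x_j)}\ \prod_{i=1}^{j-1}\frac1{b_i},
\end{equation}
where the sum is over all orderings of $S$, and $b_i\ge1$ is the number of edges between
$\{x_1,\dots,x_i\}$ and $\{x_{i+1},\dots,x_j\}$. In particular $w(\{x\})=1$. Each connected
$S$ with $k$ sites receives \emph{kill marks} at rate $aw(S)$. An open point $(x,t)$ is
\emph{usable} if its cluster has more than $k$ sites, or has exactly $k$ sites and no kill mark
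at time $t$.

In either model a \emph{path} is a finite sequence of segments $\{x_i\}\times[t_i,t_{i+1}]$
of usable points, where $t_i\le t_{i+1}$ and $x_i$ is a neighbor of $x_{i-1}$. In
$\CP(\lambda,r)$ we also require an arrow from $x_{i-1}$ to $x_i$ at time $t_i$. We let $A_t$
be the set of $y$ such that some path joins $A_0\times\{0\}$ to $(y,t)$.

For $\CP(\lambda,r)$ this is the construction of $\eta_t$ in \citet{remenik}, up to the time
change. For $\M(k,a)$ the set $A_t$ is a union of clusters. When a site opens, its new
cluster is occupied if it contains an occupied site. When a site closes, the pieces with fewer
than $k$ sites are emptied. A kill mark of $S$ empties $S$ if $S$ is a cluster.

We attach each arrow to its source, and each kill mark of $S$ to the lexicographically first
site of $S$. For $\CP(\lambda,r)$ we set $k=1$. All models are then invariant under the
symmetries of $\zz^d$ and have two further properties. They are \emph{monotone}: opening
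sites, adding arrows, or erasing death or kill marks destroys no path. They are \emph{local}:
whether $(x,t)$ is usable depends only on the states and marks at time $t$ in $x+Q(k)$.

A process is \emph{restricted} to a set if all sites outside that set are kept closed. We
write $\chi_n$ for the initial condition in which $Q(n)$ is open and occupied and all other
sites are closed.

\subsection{Survival}

Let $\partial_n=\{(y,t):t\ge0,\ \max(|y|,t)=n\}$, and let $E_n$ be the event that some path
joins $\{0\}\times[0,1]$ to $\partial_n$. Put $\theta_n=\pp(E_n)$ for $n\ge1$, $\theta_n=1$
for $n\le0$, and $\theta=\lim_n\theta_n$. We say that the model \emph{survives} if
$\theta>0$. We write $(x,t)\to\infty$ if paths from $(x,t)$ reach arbitrarily large times.

\begin{lem}\label{lem:growth}
Consider $\CP(\lambda,r)$, or $\M(k,a)$ with $p<p_c$. Almost surely, for each bounded subset
of $\zz^d\times[0,\infty)$ there is a $K<\infty$ such that the paths starting from it stay in
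$\{(y,t):|y|\le K(1+t)^2\}$. The model survives if and only if $\pp((0,0)\to\infty)>0$.
\end{lem}

\begin{proof}
For small $h>0$, the sites that are open at some time in $[jh,(j+1)h]$ form a subcritical
Bernoulli percolation. For $\CP(\lambda,r)$ use instead the edges that carry an arrow in that
interval. During the interval a path stays in one component of this percolation. The radius
of a component has an exponential tail \citep{menshikov,AB}. By Borel--Cantelli there is a
random $K'<\infty$ such that, for all $x$ and $j\ge0$, the $j$-th component of $x$ has radius
at most $K'+(|x|+j)^{1/2}$. The recursion $R_{j+1}\le R_j+K'+(R_j+j)^{1/2}$ gives
$R_j=O(j^2)$, which is the first claim. It follows that on $\bigcap_nE_n$ we have
$(y,1)\to\infty$ for some $y$, and stationarity gives the second claim.
\end{proof}

By self-duality \citep[Section 2.2]{remenik}, the contact process satisfies
\begin{equation}\label{eq:dual}
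\pp((0,0)\to\infty)=\onu(\eta(0)=1),
\end{equation}
so our two definitions of survival agree. For the cluster processes we define
\[\Psi_k(a)=\inf\{p:\M(k,a)\text{ survives}\}\quad(k\ge1),\qquad
p_k=\Psi_{k+1}(0)\quad(k\ge0).\]
By monotonicity $\Psi_k$ is nondecreasing and $p_{k-1}\le\Psi_k(a)\le p_k$. We will see that
$p_k<p_c$, and then Lemma \ref{lem:growth} gives $\delta_k=p_k/(1-p_k)$.

\subsection{Some inequalities}

Let $\omega$ be a Poisson process with finite intensity $\mu$, let $f$ be the indicator of an
event, and put $D_zf=f(\omega\cup\{z\})-f(\omega)$. We use the following facts, for which see
\citet[Chapters 4 and 18--20]{LP}.
\begin{itemize}
\item Mecke's formula:
$\ee\sum_{z\in\omega}g(z,\omega)=\int\ee\,g(z,\omega\cup\{z\})\,\mu(dz)$ for $g\ge0$.
\item Russo's formula: if the intensity on a set $U$ is $s\mu$, then
$\frac{d}{ds}\ee f=\int_U\ee D_zf\,\mu(dz)$. In particular, probabilities of events in a
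bounded window are continuous in all the rates.
\item The Harris--FKG inequality: two events that are both increasing in the marks of $U$ and
decreasing in the other marks are positively correlated.
\item The Poincar\'e inequality: $\Var f\le\int\ee|D_zf|\,\mu(dz)$.
\end{itemize}
Let $\omega^\circ$ be obtained by erasing the marks in $U$. Then, for any event $V$,
\begin{equation}\label{eq:erase}
\pp\big(f(\omega)=1,\,f(\omega^\circ)=0\big)\le e^{\mu(U)}\!\int_U\ee|D_zf|\,\mu(dz),
\qquad\pp(\omega^\circ\in V)\le e^{\mu(U)}\pp(V).
\end{equation}
The second bound holds because $U$ is empty with probability $e^{-\mu(U)}$, independently of
$\omega^\circ$. For the first, condition on $\omega^\circ$ with $f(\omega^\circ)=0$. The
conditional probability $q$ of $\{f=1\}$ satisfies $q\le e^{\mu(U)}q(1-q)$, and the
Poincar\'e inequality bounds $q(1-q)$.

We also need the inequality of \citet{OSSS}; see \citet{DRTb} for general product spaces.
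Suppose that an indicator $f$ of finitely many independent variables $X_u$ is computed by an
algorithm that reveals them one at a time. Then
\begin{equation}\label{eq:osss}
\Var f\le\sum_u\pp(X_u\text{ is revealed})\,\Inf_u,
\end{equation}
where $\Inf_u$ is the probability that $f$ changes when $X_u$ is resampled. It is used
together with the following result.

\begin{lem}[{\citealp[Lemma 3.1]{DRTa}}]\label{lem:drt}
Let $(f_n)_{n\ge0}$ be a convergent, uniformly bounded sequence of positive, nondecreasing,
differentiable functions on $[s_0,s_1]$ with $f_n'\ge nf_n/\sum_{l<n}f_l$ for $n\ge1$. Then
there is an $s_*\in[s_0,s_1]$ such that $f_n(s)$ decays exponentially in $n$ for $s<s_*$, and
$\lim_nf_n(s)\ge s-s_*$ for $s>s_*$.
\end{lem}

\section{Block construction}\label{sec:block}

We begin with the criterion for extinction. For an integer $L\ge k$, restrict the model to
$Q(3L)$ and declare all sites of $Q(3L)$ open at time $0$. Let $H(L,\ell)$ be the event that
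there is then a path of diameter at least $\ell$ inside $Q(2L)\times[L,3L]$.

\begin{lem}\label{lem:ext}
There is an $\ep_0=\ep_0(d)>0$ such that the following holds for every model. If
$\pp(H(L,L))<\ep_0$ for some $L\ge k$, then there are $C,c>0$ such that for every environment
at time $0$ and all $x,t,\ell$,
\[\pp\big(\text{some path in }\zz^d\times[L,\infty)\text{ of diameter}\ge\ell\text{ meets }
\{x\}\times[t,t+1]\big)\le Ce^{-c\ell}.\]
In particular the model does not survive.
\end{lem}

\begin{proof}
Assign to $(y,s)$, $s\ge L$, the block $(i,j)=(\lfloor y/L\rfloor,\lfloor s/L\rfloor-1)$.
Call this block bad if the translate of $H(L,L)$ by $(iL,jL)$ occurs. Suppose that a path
visits $(y,s)$ and later reaches distance $L$ from it. By monotonicity and locality, the piece
up to the first such moment is also a path in the restarted and restricted environment, so
the block of $(y,s)$ is bad.

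Hence, after we remove from a path a final piece of diameter at most $2L+1$, the rest visits
only bad blocks. The event in the lemma therefore yields a self-avoiding sequence of
$m\ge\ell/(2L)-C$ bad blocks, with steps of supremum norm one, which starts within a bounded
distance of the block of $(x,t)$. There are at most $C3^{(d+1)m}$ such sequences. Each
contains at least $13^{-(d+1)}m$ blocks at mutual distances greater than $6$, and these are
bad independently. A union bound finishes the proof if $\ep_0$ is small.
\end{proof}

For survival we use conditions of the type introduced by \citet{BG90}. We say that (BC) holds
with error $\ep$ if there are integers $L\ge n\ge k$ and a $T>0$ such that the process started
at $\chi_n$ and restricted to $Q(2L)$ satisfies
\begin{gather}
\pp\big(A_T\supseteq x+Q(n)\text{ for some }x\in[0,L]^d\big)>1-\ep,\tag{BC1}\\
\pp\big(A_t\supseteq x+Q(n)\text{ for some }t\le T\text{ and }
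x\in\{L\}\times[0,L]^{d-1}\big)>1-\ep.\tag{BC2}
\end{gather}
We give the steering argument because we need an error that does not depend on the model.

\begin{lem}\label{lem:surv}
There is an $\ep_1>0$ such that every model satisfying {\rm(BC)} with error $\ep_1$ survives.
\end{lem}

\begin{proof}
Start the process at $\chi_n$, and call $(x,t)$ a seed if $x+Q(n)\subseteq A_t$. From a seed
found at a stopping time we make a \emph{move} as follows. We restart from the translate of
$\chi_n$ by $x$, restrict to $x+Q(2L)$, and look for the first new seed described by a
reflection of (BC1) (a vertical move) or of (BC2) (a horizontal move). Given the past, a move
fails with probability less than $\ep_1$.

Let $R_{i,j}=(iLe_1+Q(L))\times[2jT,(2j+1)T]$ and $\Lambda_i=iLe_1+Q(4L)$. From a seed in
$R_{i,j}$, one horizontal move in the direction $\pm e_1$ followed by at most two vertical
moves produces a seed in $R_{i\pm1,j+1}$, provided that we reflect each free coordinate toward
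$(i\pm1)Le_1$. This attempt fails with probability at most $3\ep_1$. It uses only sites of
$\Lambda_i\cap\Lambda_{i\pm1}$, and it ends by time $(2j+3)T$.

Let $A^{i,j}$ be the process that agrees with the original one on $\Lambda_i$ at time $2jT$
and is restricted to $\Lambda_i$ afterwards. For $i+j$ even, call $(i,j)$ bad if $A^{i,j}$
has a seed in $R_{i,j}$ and one of the two attempts from the first such seed fails. If
$A^{i,j}$ has a seed in $R_{i,j}$ and $(i,j)$ is not bad, then by monotonicity
$A^{i\pm1,j+1}$ has a seed in $R_{i\pm1,j+1}$.

Take $m$ pairs at mutual distances greater than $8$, and let $(i,j)$ be one with maximal $j$.
The status of the others is determined by the marks before time $2jT$ and the marks outside
$\Lambda_i$. Given these, $(i,j)$ is bad with probability at most $6\ep_1$. By induction all
$m$ pairs are bad with probability at most $(6\ep_1)^m$. For small $\ep_1$, this bound implies
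that with positive probability an infinite oriented path from $(0,0)$ avoids the bad pairs
\citep[Theorem 4.1]{durrett}. On that event $\tau=\infty$. Since $Q(n)$ is open at time $0$
with positive probability in the stationary environment, we get $\pp((y,0)\to\infty)>0$ for
some $y$.
\end{proof}

\begin{prop}\label{prop:bc}
Consider $\CP(\lambda,r)$, or $\M(k,a)$ with $p<p_c$. If the model survives, then {\rm(BC)}
holds with every error $\ep>0$.
\end{prop}

\begin{proof}
For $\CP(\lambda,r)$ this is Theorem 4.3 of \citet{remenik}, where our $L$ and $T$ are his
$L+n$ and $T+1$. For $\M(k,a)$ we follow \citet{BG90}, as presented in
\citet[Section I.2]{liggett}, and Step 1 adapts Lemma 4.1 of \citet{remenik}. The details
differ because clusters are filled instantly. Fix $\sigma\in(0,1)$.

\emph{Step 1: a large seed survives.} By ergodicity, in the stationary environment there is
almost surely a $y$ with $(y,0)\to\infty$. By Borel--Cantelli, all but finitely many $x$ are
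updated in $(0,|x|^{1/3}]$. Lemma \ref{lem:growth} then shows that, for all large $n$, each
$x\notin Q(n)$ is updated before any path from $(y,0)$ comes within distance $k$ of it. On
$Q(n)$ the environment started at $\chi_n$ dominates the stationary one. So for large $n$
these paths are also paths of the process started at $\chi_n$. We can therefore fix $n\ge k$
such that this process satisfies $\pp(\tau<\infty)<\sigma^2$. The growth bound of Lemma
\ref{lem:growth} applies to it, as we see by conditioning the stationary environment to be
open on $Q(n)$ at time $0$.

\emph{Step 2: many points on the boundary of a box.} Let $A^L_t$ be this process restricted to
$Q(L)$, $L>n$. Let $N(L,T)$ count the pairs $(x,j)$, with $|x|=L$ and $j\ge0$ an integer,
such that $x\in A^L_t$ for some $t\in[j,j+1]\cap[0,T]$. Let $\mathcal F_{L,T}$ be generated
by the updates in $Q(L)$ and the kill marks of subsets of $Q(L)$ during $[0,T]$. We claim
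that for each $K$ there is a $c_K>0$, independent of $L$ and $T$, such that
\begin{equation}\label{eq:die}
\pp(\tau<\infty\mid\mathcal F_{L,T})\ge c_K\quad\text{on }\{\#A^L_T+N(L,T)\le K\}.
\end{equation}
Consider the event that, for each counted pair $(x,j)$, the neighbors of $x$ outside $Q(L)$
are closed throughout $[j,j+1]\cap[0,T]$. By Harris--FKG its conditional probability is at
least $((1-p)/e)^{dK}$. On this event every occupied cluster of the restricted process is a
cluster of the unrestricted environment, and no site outside $Q(L)$ opens next to it.
Induction over the marks in $Q(L+1)$ gives $A_t=A^L_t$ for $t\le T$. The process then dies by
time $T+1$ if each site of $A_T$ receives a closing, and no site in or next to $A_T$ receives
an opening. This proves \eqref{eq:die}.

By L\'evy's $0$--$1$ law, \eqref{eq:die} implies that for every $K$ and all increasing
sequences $L_m,T_m\to\infty$,
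\begin{equation}\label{eq:levy}
\limsup_m\pp\big(\#A^{L_m}_{T_m}+N(L_m,T_m)\le2K\big)\le\pp(\tau<\infty)<\sigma^2.
\end{equation}
In the same way $\limsup_t\pp(\#A_t\le K)<\sigma^2$. Hence $\pp(\#A^L_t\le K)<\sigma$ if $t$
is large and $L$ is large depending on $t$. For fixed $L$ this probability is continuous in
$t$ and tends to $1$. So we may choose the sequences in such a way that
$\pp(\#A^{L_m}_{T_m}\le K)=\sigma$ for all $m$. Then \eqref{eq:levy} and Harris--FKG give
$\pp(N(L_m,T_m)\le K)<\sigma$ for large $m$. Fix such a pair $(L,T)$, with $L$ so large that
the process reaches $\{|x|=L\}$ by time $1$ with probability less than $\sigma$.

Take $K=d2^dK'$, and let $N_+$ count only the pairs with $x\in\{L\}\times[0,L]^{d-1}$. The box
is covered by $2^d$ orthants and its boundary by $d2^d$ images of this face. By symmetry and
Harris--FKG, each of the events
\[\{\#(A^L_T\cap[0,L]^d)\le K'\}\qquad\text{and}\qquad\{N_+\le K'\}\]
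has probability at most $\sigma^{1/(d2^d)}$.

\emph{Step 3: new seeds.} Condition on $\mathcal F_{L,T}$. If $x\in A^L_T$, then $x$ lies in
an open connected set of $k$ sites, which is contained in $x+Q(n)$. Suppose that during
$(T,T+1]$ every site of $x+Q(n)$ receives an opening and no closing, and that no set
containing $x$ receives a kill mark. Then $x+Q(n)$ is occupied at time $T+1$.

If $(x,j)$ is counted in $N_+$ and $j\ge1$, let $t$ be the first time in $[j,j+1]$ with
$x\in A^L_t$. The cube $x+(n+1)e_1+Q(n)$ is adjacent to $x$ and disjoint from $Q(L)$. It is
occupied at time $t$ if each of its sites receives an opening and no closing during $(t-1,t]$.

In both cases the conditional probability of success is bounded below independently of $K'$,
$L$ and $T$. Trials at mutual distances greater than $2n+2$ are independent. So if $K'$ was
chosen large enough, (BC) holds with parameters $n$, $L+n+1$, $T+1$ and error
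$\sigma^{1/(d2^d)}+2\sigma$. Since $\sigma$ is arbitrary, the proof is complete.
\end{proof}

\section{Exponential decay}\label{sec:decay}

For fixed $r$ and $p$, let $\lambda_c\in(0,\infty]$ be the value of $\lambda$ that
corresponds to $\beta_c$ in \eqref{eq:param}.

\begin{prop}\label{prop:decay}
Consider $\M(k,a)$ with $p<\Psi_k(a)$, or $\CP(\lambda,r)$ with $\lambda<\lambda_c$. Then
$\theta_n$ decays exponentially, and $\pp(H(L,L/2))\to0$ as $L\to\infty$. Moreover, if
$\lambda_c<\infty$, then $\CP(\lambda,r)$ satisfies $\theta\ge c(\lambda-\lambda_c)$ for
$\lambda\in[\lambda_c,\lambda_c+1]$.
\end{prop}

The proof needs two lemmas. In both, the constants do not depend on $n$ and are uniform for
$p$ and $\lambda$ in compact subsets of $(0,1)$ and $(0,\infty)$. Fix $n\ge1$, let $f$ be the
indicator of $E_n$, and put $\Gamma_n=\sum_{l=0}^{n-1}\theta_l$. For $x\in\zz^d$ and an
integer $i\ge0$, let $G_{x,i}$ be the event that $E_n$ occurs but would fail if $x$ were
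declared closed during $[i,i+2]$, the environment being otherwise unchanged.

\begin{lem}\label{lem:osss}
In every model, $n\theta_n\le C\,\Gamma_n\sum_{x,i}\pp(G_{x,i})$.
\end{lem}

\begin{proof}
For $z\in Q(n+k)$ let $X_{z,-1}$ be the state of $z$ at time $0$. For $0\le j<n$ let
$X_{z,j}$ consist of all marks attached to $z$ during $(j,j+1]$. These variables are
independent and determine $f$.

\emph{Step 1: the algorithms.} Fix $1\le m\le n$. A \emph{cell} $(x,j)$ is a segment
$\{x\}\times[j,j+1]$ with $x\in Q(m)$ and $0\le j<m$. To \emph{inspect} it we reveal, for each
$z\in x+Q(k)$, first $X_{z,j}$ and then $X_{z,j-1},X_{z,j-2},\dots$, until the state of $z$ at
time $j$ is known. This determines the usable points of the cell and the arrows leaving it.

We first inspect the cells that meet $\partial_m$. Whenever the inspected cells contain a path
from some cell to $\partial_m$, we inspect all cells whose indices are within distance $1$ of
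that cell's. By induction backwards along the path, this finds every path to $\partial_m$
inside $Q(m)\times[0,m]$, so it decides $E_m$. If $E_m$ fails then so does $E_n$, and we stop.
Otherwise we reveal everything.

Write $\|x,j\|=\max(|x|,j)$. The cell $(x,j)$ is inspected only if it meets $\partial_m$ or
some cell within distance $1$ of it is joined to $\partial_m$. This condition has probability
at most $C\theta_{m-\|x,j\|-1}$. It depends only on the environment at time $j-1$ and on later
marks, so it is independent of the \emph{times} of the updates before $j-1$. The inspection of
$(x,j)$ reveals $X_{z,i}$ only if $|x-z|\le k$, $i\le j$, and $z$ has no update in $(i+1,j]$.
Hence $X_{z,i}$ is revealed with probability at most
\[\theta_m+C\sum_{x\in z+Q(k)}\ \sum_{j\ge\max(i,0)}e^{-(j-i)}\,\theta_{m-\|x,j\|-1}\,
\mathbf 1_{\{\|x,j\|\le m\}}.\]
The sum of this expression over $m=1,\dots,n$ is at most $C\Gamma_n$. Also
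$1-\theta_n\ge(1-p)/e$, since the origin may be closed throughout $[0,1]$. Summing
\eqref{eq:osss} over $m$ we obtain
\[n\theta_n\le C\,\Gamma_n\sum_{z,i}\Inf_{z,i}.\]

\emph{Step 2: the memory of the environment.} For $j\ge0$ let $u$ be the time of the first
update at $z$ after $j+1$. Let $J_{z,j}$ be the event that $E_n$ occurs but would fail if $z$
were closed during $[j,u)$. Once $z$ is closed during $[j,u)$, the paths do not depend on
$X_{z,j}$, nor on $X_{z,-1}$ if $j=0$. By monotonicity,
$\Inf_{z,j}\le2\pp(J_{z,j})$ and $\Inf_{z,-1}\le2\pp(J_{z,0})$.

On $J_{z,j}$, let $i\ge j$ be the largest integer such that closing $z$ during $[i,u)$
destroys $E_n$. Then $i<u$, so the event $N_{j,i}$ that $z$ has no update in $(j+1,i]$ occurs.
If $u\le i+2$, then $G_{z,i}$ occurs. If $u>i+2$, then $z$ has no update in $(i+1,i+2]$, and
by the maximality of $i$, adding a closing anywhere in this interval gives a configuration in
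$G_{z,i}\cap N_{j,i}$. That configuration has exactly one update in the interval, so Mecke's
formula yields
\[\pp(J_{z,j})\le\Big(1+\frac1{1-p}\Big)\sum_{i\ge j}\pp(G_{z,i}\cap N_{j,i}).\]
The event $G_{z,i}$ depends on the updates only through the trajectory of the environment.
Given this trajectory, the updates that do not change the state of $z$ form a Poisson process
with rate at least $\min(p,1-p)$. Therefore
$\pp(G_{z,i}\cap N_{j,i})\le Ce^{-c(i-j)}\pp(G_{z,i})$, and summing over $j$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:russo}
The sum $\sum_{x,i}\pp(G_{x,i})$ is at most $C\,\partial_p\theta_n$ for $\M(k,a)$, and at most
$C(\partial_\lambda\theta_n+\theta_n)$ for $\CP(\lambda,r)$.
\end{lem}

\begin{proof}
Consider first $\M(k,a)$. Regard $f$ as a function of the states at time $-1$, in which it is
increasing, and of the later marks. Let $\pi(x,s)$ be the sum of $\ee|D_zf|$ over the two
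possible updates $z$ at $(x,s)$. Russo's formula gives
$\partial_p\theta_n\ge\sum_x\int_{-1}^\infty\pi(x,s)\,ds$.

Let $\omega^\circ$ be obtained by erasing the openings at $x$ during $(i-1,i+2]$. On
$G_{x,i}$, either $f(\omega^\circ)=0$, or else $f(\omega^\circ)=1$ and adding to
$\omega^\circ$ a closing at any point of $\{x\}\times(i-1,i)$ destroys $E_n$. The two bounds in
\eqref{eq:erase} cover these two cases and give
$\pp(G_{x,i})\le C\int_{i-1}^{i+2}\pi(x,s)\,ds$. Summing proves the first claim.

Now consider $\CP(\lambda,r)$. A \emph{crossing} is a path from $\{0\}\times[0,1]$ to
$\partial_n$, stopped at its first visit to $\partial_n$. On $G_{x,i}$ every crossing meets
$\{x\}\times[i,i+2]$, so we may assume $i\le n$. The terms with $x=0$ and $i\le1$ contribute at
most $2\theta_n$, and we exclude them. Let $y=x+e_1$, and let $U$ be the set of possible arrows
during $(i-1,i+2]$ with an end in $\{x,y\}$. Each arrow belongs to a bounded number of such
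sets. By Russo's formula it is therefore enough to show that
\begin{equation}\label{eq:arrow}
\pp(G_{x,i})\le C\int_U\ee D_zf\,\mu(dz).
\end{equation}
Erase the arrows in $U$ to obtain $\omega^\circ$. The part of $G_{x,i}$ on which
$f(\omega^\circ)=0$ is covered by \eqref{eq:erase}. On the remaining part $\omega^\circ$ has
crossings. They all meet $\{x\}\times[i,i+2]$, and they cannot jump to $x$ during $(i-1,i+2]$.
This forces $i\ge2$, and all of them contain $\{x\}\times[i-1,i]$.

Put $W=\{x,y\}\times(i-1,i)$. Let $V$ be the event that no crossing avoids $W$, that some path
joins $\{0\}\times[0,1]$ to $(x,i-1)$, and that some path joins $(x,i)$ to $\partial_n$. We
have just seen that $\omega^\circ\in V$. By \eqref{eq:erase} it remains to bound $\pp(V)$ for
$i\ge2$.

The event $V$ is determined by the marks that do not touch $W$, together with the states of
$x$ and $y$ at time $i$. On $V$, the site $x$ is open at times $i-1$ and $i$. Given this
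information, with probability at least $c$ the marks touching $W$ are exactly the following,
in this order:
\begin{center}
an opening at $y$,\quad a death mark at $y$,\quad an arrow $x\to y$,\quad a death mark at $x$,\\
an arrow $y\to x$,\quad an update of $y$ to its prescribed state.
\end{center}
In that case $E_n$ occurs, by the detour through $y$. If the arrow $x\to y$ is erased, then a
crossing can enter $W$ only from below, and it meets a death mark before it can jump or reach
$\partial_n$. So $E_n$ fails. By Mecke's formula
$c\,\pp(V)\le\int_U\ee D_zf\,\mu(dz)$, which proves \eqref{eq:arrow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
By the last two lemmas, Lemma \ref{lem:drt} applies on compact intervals to
$f_n(p)=C\theta_n$ for $\M(k,a)$, and to $f_n(\lambda)=Ce^\lambda\theta_n$ for
$\CP(\lambda,r)$. On an interval lying below the critical point $\theta$ vanishes, so
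$s_*=s_1$ and we get exponential decay. On $[\lambda_c/2,\lambda_c+1]$ we must have
$s_*\le\lambda_c$, and we get the linear lower bound.

Outside an event of probability at most $(6L+1)^de^{-L}$, all sites of $Q(3L)$ are updated by
time $L$. A path that realizes $H(L,L/2)$ is then a path in the stationary environment, and it
has a piece whose endpoints are at distance at least $L/2$. Summing over the cell in which
this piece starts,
\[\pp(H(L,L/2))\le(6L+1)^de^{-L}+CL^{d+1}\theta_{\lfloor L/2\rfloor}\longrightarrow0.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By comparison with a pure birth process, the expected number of sites that can be reached from
a given site along the arrows in $[0,s]$ is at most $e^{2d\lambda s}$.

For (a), Proposition \ref{prop:decay} provides an $L$ to which Lemma \ref{lem:ext} applies.
Let $t>L$. If $x\in A_t$, some path joins level $L$ to $(x,t)$, which gives the first bound. If
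$\tau>t$, some $y$ can be reached from $A_0$ along the arrows in $[0,L]$, and $(y,L)$ is joined
to level $t$. The last event is independent of those arrows, which gives the second bound. The
final assertion of (a) follows because each site agrees with the stationary environment after
its first update.

The same decomposition at time $1$ gives $\theta\le e^{2d\lambda}\pp((0,0)\to\infty)$. So (b)
follows from \eqref{eq:dual} and Proposition \ref{prop:decay}.

For (c), if $\beta<\beta_c(\alpha,\delta)$ then $\pp(H(L,L))<\ep_0$ for some $L$. If
$\beta>\beta_c(\alpha,\delta)$ then (BC) holds with error $\ep_1$. These are strict
inequalities for events in bounded windows, so they persist for $(\alpha',\delta')$ close to
$(\alpha,\delta)$. Lemmas \ref{lem:ext} and \ref{lem:surv} then give
$\beta_c(\alpha',\delta')\ge\beta$ in the first case and $\beta_c(\alpha',\delta')\le\beta$ in
the second.
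\end{proof}

\section{The cluster processes}\label{sec:cluster}

\subsection{Critical densities}

\begin{prop}\label{prop:pk}
We have $p_0>0$, $p_k<p_c$ for every $k$, and $p_k\to p_c$.
\end{prop}

For the strict inequality we use an idea of \citet{DM}. Each site is examined only once, and
some closed sites are given a second chance. In our setting the particle needs an escort of
$k$ open sites while it waits.

\begin{proof}
Choose $L$ with $(6L+1)^de^{-L}<\ep_0/2$. For small $p$, the probability of an opening in
$Q(3L)\times[0,3L]$ is less than $\ep_0/2$. Then $\pp(H(L,L))<\ep_0$ for $\M(1,0)$, so
$p_0>0$.

Next let $p<p_c$ and consider $\M(k,0)$ with $L=k$. The event $H(L,L)$ requires that, at some
time in $[L,3L]$, a cluster with at least $k$ sites meets $Q(2L)$. The subcritical
percolations in the proof of Lemma \ref{lem:growth} give
\[\pp(H(k,k))\le(6k+1)^de^{-k}+Ck^{d+1}e^{-ck^{1/d}}\longrightarrow0.\]
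Hence $\liminf_kp_k\ge p_c$.

It remains to show that, for each $k\ge1$, $\M(k,0)$ survives for some $p<p_c$. Suppose that
$d=1$. At $p=1$, (BC) holds with error $\ep_1$ for $n=L=k$ and large $T$. By continuity it also
holds for some $p<1$, and Lemma \ref{lem:surv} applies. From now on $d\ge2$.

\emph{Step 1: an enhanced percolation.} The \emph{record} of a site at time $t$ consists of its
state $\sigma\in\{0,1\}$ at time $t$, where $1$ means open, and of its \emph{type}. The type is
\emph{quiet} if the site has no update in $(t,t+1]$, \emph{rising} if its last update in that
interval is an opening, and \emph{falling} otherwise. The state and the type are independent.

Give all sites independent records with this law. Call $x$ \emph{lucky} if it is rising and
all other sites of $x+Q(k)$ are quiet. We claim that for some $p<p_c$ the sites that are open
or lucky percolate. The probability of being quiet does not depend on $p$, and that of being
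rising increases with $p$. So for $p\ge p_c/2$ we may fix the law of the types to be the one at
$p_c/2$.

We use the method of \citet{AG}. Let $\zeta_x$ be independent Bernoulli variables with mean
$s$. Say that $x$ is \emph{on} if $\sigma_x=1$, or if $x$ is lucky and $\zeta_x=1$. Let
$g_n(p,s)$ be the probability that sites which are on connect $0$ to $\{|x|=n\}$. Then
\[\partial_pg_n\le\sum_x\pp(x\text{ is pivotal}),\qquad
\partial_sg_n=\sum_x\pp(x\text{ is pivotal and lucky},\ \sigma_x=0).\]
Modify a configuration in which $x$ is pivotal as follows. For $z\in x+Q(2k)$, $z\ne x$, set
$\sigma_z=1$ if $z$ is on and $\sigma_z=0$ if not, and set $\zeta_z=0$. Then set $\sigma_x=0$,
and change the types in $x+Q(k)$ to make $x$ lucky. No site other than $x$ is switched on or
off, so $x$ remains pivotal. A bounded number of variables has been changed. Therefore
$\partial_sg_n\ge c\,\partial_pg_n$, uniformly in $n$, in $s\in[1/4,3/4]$ and in $p$ near $p_c$.
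For small $\gamma>0$ this gives $g_n(p_c-\gamma,3/4)\ge g_n(p_c+\gamma,1/4)$. The right side is
bounded away from $0$, which proves the claim.

\emph{Step 2: exploration.} Fix $p$ as in the claim. We examine sites one at a time, reading
the record of $x$ at a time $t_x$. An \emph{accepted} site $y$ receives a time $s_y$ and an
\emph{escort}, which is a list $(y_1,\dots,y_k)$ of distinct accepted sites with $y_1=y$.

First read the records of $I=\{0,e_1,\dots,(k-1)e_1\}$ at time $0$, and stop unless all these
sites are open. If they are, accept each $y\in I$ with $s_y=0$, and let its escort be $I$
ordered by distance from $y$. Then proceed in breadth-first order. Take an unexamined neighbor
$x$ of an accepted site $y$, and read its record at $t_x=s_y$.
\begin{itemize}
\item If $x$ is open, accept it with $s_x=t_x$.
\item If $x$ is closed and rising, and $y_1,\dots,y_k$ are quiet, accept it with $s_x=t_x+1$.
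\end{itemize}
In both cases the escort of $x$ is $(x,y_1,\dots,y_{k-1})$. Otherwise $x$ is rejected.

By induction every accepted $y$ has the following properties. The sets $\{y_1,\dots,y_i\}$ are
connected and open at time $s_y$. If $y_1,\dots,y_i$ are quiet, then
$t_{y_1}=\dots=t_{y_i}=s_y$. Finally, some path of $\M(k,0)$ joins $(0,0)$ to $(y,s_y)$. The
induction step is immediate under the first rule. Under the second, the escort of $y$ stays open
during $[s_y,s_y+1]$, so the path can wait at $y$ and jump to $x$ at time $s_y+1$. The condition
on the times is then void for $x$, because $x$ is not quiet.

Each $t_x$ is determined by the records of other sites, and the environment is stationary. So
if we give fresh records to the sites that are never examined, we obtain independent records as
in Step 1. An examined site that is open or lucky is always accepted. By Step 1 and Harris'
inequality for the states, with positive probability $I$ is open and lies in an infinite
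component of such sites. Infinitely many sites are then accepted, and so $\theta>0$.
\end{proof}

\subsection{Convergence}

Freeze the environment during $[0,t]$ so that a given finite connected set $S$ is a cluster.
Let $Z$ be the indicator that some path joins $S\times\{0\}$ to $S\times\{t\}$. Say that $S$
\emph{mixes} if either $Z=0$ or every point of $S\times\{0\}$ is joined to every point of
$S\times\{t\}$. In $\M(k,a)$ the set $S$ always mixes, and
\begin{equation}\label{eq:Z}
\pp(Z=1)=\begin{cases}0&\text{if }\#S<k,\\e^{-aw(S)t}&\text{if }\#S=k,\\
1&\text{if }\#S>k.\end{cases}
\end{equation}
Let $\X_m$ be a sequence of models, each of which is a contact process or a cluster process
with index at most $k$. We write $\X_m\to\M(k,a)$ if, for all $S$ and $t>0$, the probability
that $S$ mixes tends to $1$ and $\pp(Z=1)$ tends to \eqref{eq:Z}. Clearly
\begin{equation}\label{eq:MM}
\M(k,a_m)\to\M(k,a)\ \text{ if }a_m\to a,\qquad
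\M(k,a_m)\to\M(k+1,0)\ \text{ if }a_m\to\infty.
\end{equation}

\begin{lem}\label{lem:conv}
If $\lambda_m/(1+r_m)\to\infty$ and $r_m^k/\lambda_m^{k-1}\to a\in(0,\infty)$, then
$\CP(\lambda_m,r_m)\to\M(k,a)$.
\end{lem}

\begin{proof}
We omit the index $m$ and put $j=\#S$, $\ep=r/\lambda$ and $h=(\lambda(1+r))^{-1/2}$. Then
$\ep$, $h$ and $rh$ tend to $0$, while $\lambda h\to\infty$. So with probability tending to $1$,
a given time interval of length $h$ contains no death mark in $S$, and its arrows join every
site of $S$ to every other. Applied to $[0,h]$ and $[t-h,t]$, this shows that $S$ mixes with
probability tending to $1$. Let $\xi_s$ be the contact process on $S$ with $\xi_0=S$. The same
observation shows that $\pp(\xi_s\notin\{\emptyset,S\})\to0$ uniformly in $s\ge h$. Hence the
time that $\xi$ spends outside $\{\emptyset,S\}$ during $[0,t]$ tends to $0$ in probability.

Excursions from the state $S$ begin at rate $jr$. Let $q$ be the probability that an excursion
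ends at $\emptyset$. From any state outside $\{\emptyset,S\}$, the probability of a death before
the return to $S$ is at most $j^2\ep$. An excursion that ends at $\emptyset$ and contains a birth
has at least $j$ deaths after the first one, so such excursions contribute $O(\ep^j)$ to $q$.
The others remove the sites one by one. In the notation of \eqref{eq:w},
\[q=\frac1j\sum_{(x_1,\dots,x_j)}\ \prod_{i=1}^{j-1}\frac{r}{\lambda b_i+(j-i)r}+O(\ep^j)
=\frac{w(S)}j\,\ep^{j-1}(1+O(\ep)).\]
The total time $Y$ spent in the state $S$ is exponential with rate
$jrq\sim w(S)r\ep^{j-1}$. This rate tends to $\infty$, $aw(S)$ or $0$ according to whether
$j<k$, $j=k$ or $j>k$. By the first paragraph,
$\pp(Y>t)\le\pp(Z=1)\le\pp(Y\ge t-\gamma)+o(1)$ for each $\gamma\in(0,t)$, and the lemma
follows.
\end{proof}

The two block criteria turn this local convergence into convergence of critical points.

\begin{prop}\label{prop:stable}
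Suppose that $\X_m\to\M(k,a)$, and fix $p\in(0,1)$. For all large $m$, the model $\X_m$ survives
if $p>\Psi_k(a)$ and does not survive if $p<\Psi_k(a)$.
\end{prop}

\begin{proof}
Restrict both models to a finite box and a time interval $[0,T]$, and give them the same
environment. Cut the interval into \emph{epochs} $[s,u)$ at the update times, at the integers
and at $T$. The clusters are constant during an epoch, so each pair formed by an epoch and one of
its clusters has a variable $Z$ as above. Given the environment there are finitely many of these
variables, and they are independent. By dominated convergence we can couple $\X_m$ with
$\M(k,a)$ so that, with probability tending to $1$, all pairs mix and all the variables $Z$
agree. We work on this event.

Suppose that $p>\Psi_k(a)$. By Proposition \ref{prop:pk} and monotonicity we may assume that
$p<p_c$. Then $\M(k,a)$ satisfies (BC) with error $\ep_1$, by Proposition \ref{prop:bc}. Use the
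coupling in $Q(2L)\times[0,T]$, starting at $\chi_n$. In either model, a cluster is fully
occupied just before the end of an epoch if it meets the occupied set at the start of the epoch
and has $Z=1$. Otherwise it is empty. By induction the two occupied sets agree just before the
end of each epoch. A seed of $\M(k,a)$ lies in a cluster with more than $k$ sites, so it persists
until the end of its epoch. Since almost surely there is no mark at time $T$, it follows that
$\X_m$ satisfies (BC) with error $\ep_1$ for large $m$. Lemma \ref{lem:surv} gives survival.

Suppose that $p<\Psi_k(a)$. By Proposition \ref{prop:decay} there is an $L\ge4k+2$ such that
$\pp(H(L,L/2))<\ep_0$ for $\M(k,a)$. Use the coupling in $Q(3L)\times[0,3L]$, starting with all
sites open, and take a path of $\X_m$ that realizes $H(L,L)$. In each epoch that it crosses
completely its cluster has $Z=1$, so all its points in that epoch are usable in $\M(k,a)$. What
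remains is an initial and a final piece, each within one epoch and one cluster. If that cluster
has more than $k$ sites, the piece is also usable in $\M(k,a)$. If not, the piece has diameter at
most $k$ and we discard it. We obtain a path of $\M(k,a)$ of diameter at least
$L-2k-1\ge L/2$. Hence $\pp(H(L,L))<\ep_0$ for $\X_m$ when $m$ is large, and Lemma
\ref{lem:ext} applies.
\end{proof}

\begin{cor}\label{cor:psi}
The function $\Psi_k$ is continuous on $[0,\infty)$, with $\Psi_k(0)=p_{k-1}$ and
$\Psi_k(a)\to p_k$ as $a\to\infty$. The model $\M(k,a)$ does not survive at $p=\Psi_k(a)$.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{eq:MM} and Proposition \ref{prop:stable}. For the
second, note that $0<\Psi_k(a)<p_c$. Survival at this density would give (BC) with error
$\ep_1$. This condition would persist at a slightly smaller density, contradicting Lemma
\ref{lem:surv}.
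\end{proof}

\section{Survival and extinction}\label{sec:phase}

The assertions of Theorem \ref{thm:phase} about the sequence $\delta_k=p_k/(1-p_k)$ are
contained in Proposition \ref{prop:pk}. We now prove its three parts, with $p$, $r$ and
$\lambda$ given by \eqref{eq:param}.

\begin{proof}[Proof of Theorem \ref{thm:phase}, part (a)]
If we identify the death marks at $x$ with the kill marks of $\{x\}$, then every path of
$\CP(\lambda,r)$ is a path of $\M(1,r)$. By Corollary \ref{cor:psi}, the process therefore dies
out for all $\beta$ when $p\le\Psi_1(r)$. On the other hand $\CP(\lambda,r)\to\M(1,r)$ as
$\lambda\to\infty$, by Lemma \ref{lem:conv}. By Proposition \ref{prop:stable}, the process
survives for large $\beta$ when $p>\Psi_1(r)$. Thus
\begin{equation}\label{eq:immune}
\beta_c(\alpha,\delta)<\infty\quad\Longleftrightarrow\quad
g(\alpha,\delta):=\frac\delta{1+\delta}-\Psi_1\Big(\frac1{\alpha(1+\delta)}\Big)>0.
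\end{equation}
The function $g$ is continuous, strictly increasing in $\delta$ and nondecreasing in $\alpha$,
and $g(\alpha,\delta_0)\le0\le g(\alpha,\delta_1)$. So $g(\alpha,\cdot)$ has a unique zero
$\delta_*(\alpha)$, which is continuous and nonincreasing in $\alpha$. For fixed $\delta$,
$g(\alpha,\delta)$ tends to $p-p_1$ as $\alpha\to0$ and to $p-p_0$ as $\alpha\to\infty$. This
gives the two limits of $\delta_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}, part (b)]
Here $p_k<p<p_{k+1}$. By Corollary \ref{cor:psi}, the set $\{a:\Psi_{k+1}(a)=p\}$ is a nonempty
compact interval $[a_-,a_+]\subset(0,\infty)$. Fix $b>0$, take $\beta=b\alpha^{-1/k}$ and let
$\alpha\to0$. Then $\lambda/(1+r)\to\infty$, and
\[\frac{r^{k+1}}{\lambda^k}=r\Big(\frac{2d}\beta\Big)^k=\frac{(2d/b)^k}{1+\delta}=:a.\]
Hence $\CP(\lambda,r)\to\M(k+1,a)$. By Proposition \ref{prop:stable}, for all small $\alpha$
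the process survives if $a<a_-$ and dies out if $a>a_+$. In terms of $b$, this says that
\begin{equation}\label{eq:constant}
\frac{2d}{((1+\delta)a_+)^{1/k}}\le\liminf_{\alpha\to0}\alpha^{1/k}\beta_c(\alpha,\delta)
\le\limsup_{\alpha\to0}\alpha^{1/k}\beta_c(\alpha,\delta)\le\frac{2d}{((1+\delta)a_-)^{1/k}}.
\end{equation}
The intervals $[a_-,a_+]$ that belong to different values of $p$ are disjoint, so $a_-=a_+$ with
at most countably many exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}, part (c)]
We adapt the argument given for edges in \citet[Section 3]{DM}. Call a site \emph{good} at time
$t$ if it is open at time $t$ and, after $t$, it sends an arrow to each neighbor before its first
closing or death mark. This has probability at least $p\,(1-4d^2(1+\alpha)/\beta)$.

Examine the origin at time $0$. Whenever an examined site $y$ is good, examine each of its
unexamined neighbors $x$ at the time of the next arrow from $y$ to $x$. Every good site found in
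this way is reached by a path from $(0,0)$. Each site is examined at most once, at a time
determined by the marks of other sites, so we are exploring a Bernoulli site percolation. It is
supercritical if $\beta>4d^2(1+\alpha)\,p/(p-p_c)$, and then $\theta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonmon}]
By part (a) there is an $\alpha_2$ with $\beta_c(\alpha_2,\delta)<\infty$. Let $\beta$ be any
larger number. Since $\delta_k<\delta_\infty$ and $\delta_k\to\delta_\infty$, there is a $k\ge1$
with $\delta\le\delta_k<\delta_{k+1}$. Part (b) and monotonicity in $\delta$ then show that
$\beta_c(\alpha,\delta)\to\infty$ as $\alpha\to0$. By \eqref{eq:trivial} the same holds as
$\alpha\to\infty$. So the process dies out for all small and all large $\alpha$.
\end{proof}

\end{document}
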